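\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{float}
\usepackage{algpseudocode}

\floatstyle{ruled}
\newfloat{algo}{htbp}{loa}
\floatname{algo}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Snp}{\mathbb{S}^n_+}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pd}{\mathcal{P}_{\boldsymbol d}}
\newcommand{\Gr}{\mathcal{G}_r}
\newcommand{\hmg}{^{\mathsf h}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\cost}{cost}
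\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Prob}{Prob}

\title{A Short Proof that the Homology of Basic Semialgebraic Sets\\
Can Be Computed in Weak Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser, Cucker and Lairez proved that a stable numerical algorithm
computes the integral homology of a basic semialgebraic set in single
exponential time, outside an exponentially small set of inputs. We give
a short, self-contained proof. The homology is read off as the image of
the map induced by an inclusion of two cubical complexes, so that no
estimate on the metric geometry of the set is needed. As a by-product,
the exponent in the condition-based cost bound drops from $\Oh(n^2)$
to $\Oh(n)$.
\end{abstract}

\section{Introduction}

The homology groups of a semialgebraic subset of $\R^n$ can be obtained
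by cylindrical algebraic decomposition~\cite{Collins}, at a cost doubly
exponential in~$n$. Numerical algorithms do better on most inputs. Their
running time grows as the input approaches a set of ill-posed data, and a
random input is unlikely to be very close to that set. A bound that holds
off a set of exponentially small measure is called \emph{weak} by
Amelunxen and Lotz~\cite{AL}. Building on the grid method of Cucker and
Smale~\cite{CS}, Cucker, Krick and Shub~\cite{CKS} computed the homology
of real projective sets in weak exponential time. B\"urgisser, Cucker and
Lairez~\cite{BCL} did the same for basic semialgebraic sets.

The algorithm in~\cite{BCL} builds a union of balls that retracts onto the
set. Its analysis needs a lower bound for the reach of the set, obtained
through Smale's $\gamma$-number, and an extension of the
Niyogi--Smale--Weinberger theorem. It needs a continuous $\alpha$-theory to
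show that approximate solutions lie near exact ones, as well as Brown's
collaring theorem and the Nerve Theorem. The probabilistic part rests on a
degree bound for discriminants and on an estimate for the volume of tubes
around hypersurfaces. The extensions and refinements that we know
of~\cite{BCT1,BCT2,Han,CET} keep the unions of balls and the reach. The
proof below uses none of these tools.

\paragraph{Main result.}
Fix $n\ge1$, $0\le q\le n$, $s\ge0$, and positive integers
$d_1,\dots,d_m$, where $m=q+s$. As in~\cite{BCL}, we assume that
$D:=\max_i d_i\ge2$. Let $\Pd$ be the space of tuples
$(F,G)=(f_1,\dots,f_q,g_1,\dots,g_s)$ of real polynomials in
$X_1,\dots,X_n$ of degrees at most $d_1,\dots,d_m$. Such a tuple defines
\[
 W(F,G):=\{y\in\R^n\mid f_1(y)=\dots=f_q(y)=0,\
 g_1(y)\succ0,\dots,g_s(y)\succ0\},
\]
where each $\succ$ is either $\ge$ or $>$. The input size
$N:=\dim\Pd=\sum_i\binom{n+d_i}{n}$ satisfies
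\begin{equation}\label{eq:N}
 n,s,D\le N,\qquad n^2\le 2N,\qquad N\le(s+n)(D+1)^n .
\end{equation}
We write $(F\hmg,G\hmg)$ for the homogenization in degrees $d_1,\dots,d_m$
with a new variable $X_0$. The space $\Pd$ carries the Weyl norm
(see \S\ref{sec:weyl}) and the corresponding standard Gaussian measure.

The tuple $(F,G)$ is \emph{ill-posed} if some subsystem of
$(F\hmg,G\hmg,X_0)$, containing $F\hmg$ and having at most $n+1$ members,
has a zero $x$ on the unit sphere $\Sn$ at which the differentials of its
members, restricted to $x^\perp$, are linearly dependent. The set $\Sigma$
of ill-posed tuples is the set $\Sigma_*^{\mathrm{aff}}$
of~\cite[\S4.1.5]{BCL}. Let $\delta$ be the distance from
$(F,G)/\|(F,G)\|$ to $\Sigma$. Since $0\in\Sigma$, we have $\delta\le1$.
Algorithms are Blum--Shub--Smale machines~\cite{BSS} with square roots,
and their cost counts arithmetic operations and comparisons. All constants
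implied by $\Oh$ are absolute.

\begin{theorem}\label{thm:main}
Algorithm \textsc{Homology} computes the Betti numbers and torsion
coefficients of $W(F,G)$ for every $(F,G)\in\Pd\setminus\Sigma$, and
\begin{enumerate}[(i)]
\item $\cost(F,G)\le(s+1)(nD\delta^{-1})^{\Oh(n)}$.
\end{enumerate}
If $(F,G)$ is a standard Gaussian element of $\Pd$, then
\begin{enumerate}[(i),resume]
\item $\cost(F,G)\le((s+n)D)^{\Oh(n^3)}$ with probability at least
 $1-((s+n)D)^{-n}$;
\item $\cost(F,G)\le2^{\Oh(N^{3/2})}$ with probability at least $1-2^{-N}$.
\end{enumerate}
Finally, \textsc{Homology} is numerically stable, in the following sense.
\begin{enumerate}[(i),resume]
\item It can be run in floating-point arithmetic, with exactly correct
 output and with the same cost bounds, without ever needing a unit roundoff
 smaller than $(nD\delta^{-1}\log_2N)^{-\Oh(1)}$.
\end{enumerate}
\end{theorem}

This implies Theorem~1.1 of~\cite{BCL}, which has
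$((s+n)D\delta^{-1})^{\Oh(n^2)}$ in~(i) and $2^{\Oh(N^2)}$ in~(iii). For
the meaning and the proof of stability, that paper refers
to~\cite[\S7]{CKS}; we have made both explicit. On the other hand, the
method of~\cite{BCL} also yields a complex with the homotopy type of
$W(F,G)$. This is not part of the theorem, and our method does not give it.

\paragraph{Overview.}
We move $W(F,G)$ to a subset $S$ of a hemisphere, and we let $S_t$ be the
set where the constraints hold up to an error~$t$. As long as the nearly
active constraints have independent gradients, $S\hookrightarrow S_t$ is a
homotopy equivalence. Evaluating the polynomials on a fine grid certifies
this independence and produces two unions of grid cells $K$ and $L$ with
\[
 S\subseteq K\subseteq S_{2r}\subseteq L\subseteq S_{4r}.
\]
Neither $K$ nor $L$ need have the homology of $S$, but the image of
$H_k(K)\to H_k(L)$ is isomorphic to $H_k(S)$. At no point do we ask how far
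$S_t$ is from~$S$. As for random inputs, up to factors independent of $r$,
the grid has $r^{-n}$ points and the certification fails at each with
probability at most $r^{n+1}$. A union bound concludes.

The ingredients are known, and our contribution is the way they are
combined. Recovering homology as an image goes back to
Robins~\cite{Robins}, Chazal and Lieutier~\cite{CL}, and Cohen-Steiner,
Edelsbrunner and Harer~\cite{CEH}; see also the Sandwich Lemma
in~\cite{CO}, and~\cite{JK} for cellular approximations of sublevel sets.
It was applied to real varieties in~\cite{DEHH,DEEGH}, using Euclidean
neighborhoods and the weak feature size. We apply it instead to the
relaxations $S_t$, which are, up to normalization, those
of~\cite[\S4.2]{BCL}. Theorem~\ref{thm:relax} is a variant of the
quantitative form of Durfee's theorem~\cite{Durfee} that B\"urgisser,
Cucker and Tonelli-Cueto~\cite[\S2.5 and \S4]{BCT1} derive from Thom's first
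isotopy lemma. We prove it directly, by the flow argument familiar from
Morse theory~\cite[\S3]{Milnor}. Proposition~\ref{prop:sing}(i) is a form
of the easy half of the condition number theorem of~\cite{CKMW}. Union
bounds over nets were used for real condition numbers in~\cite{EPR}, and
comparing a singular value with the distance from one row to the span of
the others is standard for random matrices~\cite{RV}.

Section~\ref{sec:top} contains the topology and applies to arbitrary smooth
functions. Section~\ref{sec:cond} contains the estimates for polynomials.
Section~\ref{sec:alg} describes the algorithm and proves
Theorem~\ref{thm:main}. Apart from textbook material, the only result we
rely on is that Smith normal forms can be computed in polynomial time.

\section{Approximation of sets by relaxation}\label{sec:top}

We show that relaxing a regular system does not change the homotopy type of
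its solution set, and we deduce a formula for the homology of that set.
Homology is singular homology with integer coefficients.

Let $\Snp:=\{x\in\Sn\mid x_0\ge0\}$. We call its boundary the
\emph{equator}. For $x\in\Snp$ put
\[
 T_x:=\begin{cases}
  x^\perp&\text{if }x_0>0,\\
  \{v\in x^\perp\mid v_0=0\}&\text{if }x_0=0 .
 \end{cases}
\]
For a smooth function $f$ on $\Sn$, let $\nabla f(x)\in T_x$ be the vector
that represents $\ud f(x)|_{T_x}$. Thus, on the equator, we differentiate
only along the equator.

Let $p=(p_1,\dots,p_m)\colon\Sn\to\R^m$ be smooth. For $a\in\R^m$ and
$t\ge0$ define
\begin{align*}
 \nu(a)&:=\max\{0,|a_1|,\dots,|a_q|,-a_{q+1},\dots,-a_m\},\\
 S&:=\{x\in\Sn\mid x_0>0,\ p_i(x)=0\text{ for }1\le i\le q,\
      p_i(x)\succ0\text{ for }i>q\},\\
 S_t&:=\{x\in\Snp\mid\nu(p(x))\le t\}.
\end{align*}

\begin{definition}
The map $p$ is \emph{$t$-regular} if, at every $x\in S_t$, the vectors
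$\nabla p_i(x)$ with $|p_i(x)|\le t$ are linearly independent.
\end{definition}

\begin{theorem}\label{thm:relax}
If $p$ is $t$-regular, then $S\hookrightarrow S_t$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Put $p_0(x):=x_0$, $t_0:=0$, and $t_j:=t$ for $1\le j\le m$. The set $S$ is
cut out of $\Sn$ by $m+1$ \emph{exact} constraints, one for each $p_j$. The
set $S_t$ is cut out by the corresponding \emph{relaxed} constraints, namely
$|p_j|\le t_j$ for an equality and $p_j\ge-t_j$ for an inequality. Let
$A_j:=\{x\in\Sn\mid|p_j(x)|\le t_j\}$. At a point $x$ of the equator $A_0$,
the differential $\ud p_0(x)$ is nonzero and has kernel $T_x$. So regularity
says that, for each $x\in S_t$, the differentials $\ud p_j(x)$ with
$0\le j\le m$ and $x\in A_j$ are linearly independent on $x^\perp$.

We pass from $S_t$ to $S$ by making one constraint exact at a time. Let
$B'\subseteq B\subseteq S_t$ be two consecutive sets in this process, which
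differ in the $i$th constraint. It suffices to prove that
$B'\hookrightarrow B$ is a homotopy equivalence.

We claim that there is a smooth vector field $v$ on $\Sn$ such that
\begin{enumerate}[(a)]
\item $\ud p_i(v)=1$ on a neighborhood of $A_i\cap S_t$;
\item $\ud p_j(v)=0$ on a neighborhood of $A_j$, for each $j\ne i$.
\end{enumerate}
Here one equation is attached to each of $m+1$ closed sets. Given
$x\in\Sn$, the equations attached to the sets that contain $x$ have a smooth
solution $v_x$ on an open neighborhood $U_x$ of $x$. Indeed, this follows
from linear independence if $x\in A_i\cap S_t$, and otherwise $v_x=0$ will
do. Shrink $U_x$ so that its closure misses the sets that do not contain
$x$. Choose finitely many $U_x$ that cover $\Sn$, and let $v$ be obtained by
gluing the $v_x$ with a partition of unity. Near any one of the closed sets,
$v$ is a convex combination of fields $v_x$ with $x$ in that set. This
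proves the claim.

Let $\Phi_\tau$, $\tau\in\R$, be the flow of $v$. If $j\ne i$ and
$|c|\le t_j$, then by~(b) the set of times that a trajectory spends in
$\{p_j=c\}$ is open as well as closed. So no trajectory enters or leaves
this level set. Hence the flow preserves the $j$th constraint, whether exact
or relaxed.

By~(a) and compactness, there is $\eta>t_i$ such that $\ud p_i(v)=1$ on
$S_t\cap\{p_i\le\eta\}$. Define
\[
\begin{array}{lll}
 J:=[-t_i,t_i],\quad&\theta(x):=-p_i(x)&
   \text{if the $i$th constraint is an equality},\\[2pt]
 J:=[-t_i,\eta],&\theta(x):=\max\{0,\eta-p_i(x)\}\quad&
   \text{if it is an inequality}.
\end{array}
\]
Consider the trajectory of a point $x\in B$. At any time when $p_i\in J$,
it lies in $B$, and so $p_i$ has derivative $1$ along it. Therefore
$p_i(\Phi_\tau(x))=p_i(x)+\tau$ whenever $p_i(x)$ and $p_i(x)+\tau$ both lie
in $J$. The homotopy $h_\lambda(x):=\Phi_{\lambda\theta(x)}(x)$ thus satisfies
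\[
 p_i(h_\lambda(x))=p_i(x)+\lambda\theta(x)
 \qquad(x\in B,\ 0\le\lambda\le1).
\]
It follows that $h_\lambda(B)\subseteq B$, $h_\lambda(B')\subseteq B'$ and,
since $\eta>0$, that $h_1(B)\subseteq B'$. As $h_0$ is the identity, $h_1$ is
a homotopy inverse of $B'\hookrightarrow B$.
\end{proof}

\begin{corollary}\label{cor:image}
If $p$ is $4r$-regular and
$S\subseteq K\subseteq S_{2r}\subseteq L\subseteq S_{4r}$, then, for all $k$,
\[
 H_k(S)\simeq\im\big(H_k(K)\to H_k(L)\big).
\]
\end{corollary}

\begin{proof}
The map $p$ is also $2r$-regular. By Theorem~\ref{thm:relax}, both arrows in
$H_k(S)\to H_k(S_{2r})\to H_k(S_{4r})$ are isomorphisms. The first factors
through $H_k(K)$, so $H_k(K)\to H_k(S_{2r})$ is surjective. The second
factors through $H_k(L)$, so $H_k(S_{2r})\to H_k(L)$ is injective. The image
of $H_k(K)\to H_k(L)$ is therefore isomorphic to $H_k(S_{2r})\simeq H_k(S)$.
\end{proof}

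\section{Condition of semialgebraic systems}\label{sec:cond}

From now on,
\[
 \psi:=(F\hmg,G\hmg)\qquad\text{and}\qquad p:=\psi/\|\psi\| .
\]
The map $y\mapsto(1,y)/\|(1,y)\|$ is then a homeomorphism from $W(F,G)$ onto
$S$. We show that values and gradients of $p$ vary slowly, so that regularity
can be checked on a grid. We then study the points where such a check can
fail.

\subsection{The Weyl norm}\label{sec:weyl}

The Weyl norm of a form $f=\sum_{|\alpha|=d}c_\alpha X^\alpha$ in
$X_0,\dots,X_n$ is given by $\|f\|^2=\sum_\alpha c_\alpha^2\,\alpha!/d!$,
where $\alpha!=\alpha_0!\cdots\alpha_n!$. For a tuple of forms one adds the
squared norms, and $\|(F,G)\|:=\|\psi\|$. We have
\begin{equation}\label{eq:weyl}
 |f(x)|\le\sum_\alpha|c_\alpha x^\alpha|\le\|f\|\quad\text{for }\|x\|\le1,
 \qquad\qquad
 \sum_{j=0}^n\Big\|\frac{\partial f}{\partial X_j}\Big\|^2=d^2\|f\|^2 .
\end{equation}
The inequality follows from Cauchy--Schwarz and the multinomial theorem. The
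identity follows by summing
$\|\partial f/\partial X_j\|^2=\sum_\alpha\alpha_jc_\alpha^2\,\alpha!/(d-1)!$
over $j$.

The Weyl norm is invariant under orthogonal changes of
variables~\cite[\S16.1]{BC}. Given $x\in\Snp$, choose orthonormal variables
$Y_0,\dots,Y_n$ in which $x=(1,0,\dots,0)$ and $T_x$ is spanned by the axes
$Y_1,\dots,Y_e$. Then $f(x)$ is the coefficient of $Y_0^d$, and the
coordinates of $\nabla f(x)$ are the coefficients of $Y_0^{d-1}Y_l$ for
$1\le l\le e$. These monomials have norms $1$ and $d^{-1/2}$, respectively.
This proves the following.

\begin{lemma}\label{lem:coord}
Fix $x\in\Snp$ and an orthonormal basis of $T_x$. The values $\psi_i(x)$ and
the coordinates of $d_i^{-1/2}\nabla\psi_i(x)$, for $1\le i\le m$, are part
of an orthonormal coordinate system on $\Pd$.\qed
\end{lemma}

For $I\subseteq\{1,\dots,m\}$ and $x\in\Snp$, we measure linear independence by
\[
 \sigma_I(x):=\min\Big\{\Big\|\sum_{i\in I}\lambda_i\nabla p_i(x)\Big\|
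 \ \Big|\ \lambda\in\R^I,\ \|\lambda\|=1\Big\},
 \qquad\sigma_\varnothing(x):=\infty .
\]

\begin{lemma}\label{lem:lip}
For $x,y\in\Snp$ we have $\|p(x)-p(y)\|\le D\|x-y\|$. If moreover
$\dim T_x=\dim T_y$ and $I\neq\varnothing$, then
$|\sigma_I(x)-\sigma_I(y)|\le2D^2\|x-y\|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:weyl} and $\|p\|=1$, the arrays of first and second partial
derivatives of $p$ have Euclidean norms at most $D$ and $D^2$ on the unit
ball. On this ball, $p$ is therefore $D$-Lipschitz and its Jacobian matrix
$p'$ is $D^2$-Lipschitz. The vectors $\nabla p_i(x)$ are the rows of
$p'(x)\Pi_x$, where $\Pi_x$ is the orthogonal projection onto $T_x$. If
$\dim T_x=\dim T_y$, then $\Pi_x-\Pi_y=yy^T-xx^T$. So, in spectral norm,
\[
 \|p'(x)\Pi_x-p'(y)\Pi_y\|\le(D^2+2D)\|x-y\|\le2D^2\|x-y\|,
\]
and the second claim follows.
\end{proof}

\subsection{Nearly singular points}

\begin{definition}
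We say that $p$ is \emph{$\e$-singular} at $x\in\Snp$ if there is a set
$I\supseteq\{1,\dots,q\}$ such that $\sigma_I(x)\le\e$ and $|p_i(x)|\le\e$
for all $i\in I$.
\end{definition}

\begin{proposition}\label{prop:sing}
Fix $x\in\Snp$ and $\e>0$, and let $e:=\dim T_x$.
\begin{enumerate}[(i)]
\item If $p$ is $\e$-singular at $x$, then $\delta\le2\sqrt n\,\e$.
\item If $(F,G)$ is standard Gaussian, then $p$ is $\e$-singular at $x$ with
 probability at most $N^{\Oh(n)}\e^{e+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $p$ is $\e$-singular at $x$. Any $e+1$ vectors of $T_x$ are
dependent, and $q\le n\le e+1$. Discarding indices greater than $q$, we may
thus assume that $|I|\le e+1\le2n$. A unit vector $\lambda$ attaining
$\sigma_I(x)$ has a coordinate with $|\lambda_j|\ge1/\sqrt{2n}$. Let $w$ be
the component of $\nabla p_j(x)$ orthogonal to the vectors $\nabla p_i(x)$,
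$i\in I\setminus\{j\}$. Then
\begin{equation}\label{eq:event}
 |p_i(x)|\le\e\quad\text{for all }i\in I,
 \qquad\text{and}\qquad\|w\|\le\sqrt{2n}\,\e .
\end{equation}

(i) In the coordinates of Lemma~\ref{lem:coord}, replace $p_i(x)$ by $0$ for
$i\in I$, and subtract $w$ from $\nabla p_j(x)$. This moves $p$ by at most
$(|I|\e^2+\|w\|^2)^{1/2}\le2\sqrt n\,\e$. The new forms indexed by $I$ vanish
at $x$, and their differentials are dependent on $T_x$. If $x_0>0$, these at
most $n+1$ forms show that the new tuple is ill-posed. If $x_0=0$, there are
at most $n$ of them, and together with $X_0$ they show the same.

(ii) There are at most $(n+1)(s+1)^{n+1}=N^{\Oh(n)}$ pairs $(I,j)$ as above.
Fix one, and let $E$ be the event~\eqref{eq:event}. It depends only on $p$,
which is independent of $\|\psi\|$. By Markov's inequality,
$\|\psi\|^2\le2N$ with probability at least $\frac12$. Hence
\[
 \Prob(E)\le2\Prob\big(E\text{ and }\|\psi\|^2\le2N\big).
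\]
On the latter event, the values $\psi_i(x)$, $i\in I$, are bounded in absolute
value by $b:=2\sqrt{nN}\,\e$. So is the distance from $\nabla\psi_j(x)$ to the
span of the $\nabla\psi_i(x)$, $i\in I\setminus\{j\}$. Condition on these
$|I|-1$ gradients and choose $e+1-|I|$ orthonormal vectors of $T_x$
orthogonal to them. The components of $\nabla\psi_j(x)$ along these vectors
and the $|I|$ values $\psi_i(x)$ must all lie in $[-b,b]$. By
Lemma~\ref{lem:coord}, they are $e+1$ independent centered Gaussians of
variance at least~$1$, so their densities are at most $\frac12$. Therefore
$\Prob(E)\le2b^{e+1}\le N^{\Oh(n)}\e^{e+1}$.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{The covering algorithm}

Our first task is to produce sets $K$ and $L$ as in
Corollary~\ref{cor:image}. Let $r\in\{1,\frac12,\frac14,\dots\}$ and
$h:=r/(2nD^2)$. The hyperplanes $z_j\in h\Z$ cut the surface
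$\{z\in\R^{n+1}\mid\|z\|_\infty=1,\ z_0\ge0\}$ into closed $n$-dimensional
cubes of side $h$. The \emph{cells} of the grid $\Gr$ are the images of these
cubes, and of all their faces, under the homeomorphism $z\mapsto z/\|z\|$
onto $\Snp$. The \emph{center} of a cell is the image of its barycenter. We
need three properties.
\begin{enumerate}[label=(G\arabic*)]
\item Every point of a cell is within $h\sqrt n/2\le r/(4D^2)$ of its center.
 Indeed, $z\mapsto z/\|z\|$ is $1$-Lipschitz on $\{\|z\|\ge1\}$.
\item Every $y\in\Snp$ lies in a cell whose center $x$ has
 $\dim T_x=\dim T_y$. Indeed, the equator is a union of cells, so the smallest
 cell containing $y$ will do.
\item For $e\in\{n-1,n\}$, at most $2(e+1)(4/h+1)^e\le(nD)^{\Oh(n)}r^{-e}$
 cells have a center $x$ with $\dim T_x=e$. Indeed, their barycenters are
 distinct points on the boundary of a cube $[-1,1]^{e+1}$, with coordinates in
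 $\frac h2\Z$.
\end{enumerate}

\begin{algo}
\begin{description}[nosep]
\item[Input.] A nonzero tuple $(F,G)\in\Pd$.
\item[Output.] Two unions of cells $K\subseteq L$ of a grid $\Gr$.
\item[Postcondition.] $H_k(W(F,G))\simeq\im(H_k(K)\to H_k(L))$ for all $k$.
\end{description}
\medskip
\begin{algorithmic}
\Function{Covering}{$F$, $G$}
\State $p\gets(F\hmg,G\hmg)/\|(F,G)\|$;\quad $r\gets2$
\Repeat
 \State $r\gets r/2$
 \State for each center $x$ of $\Gr$:\quad $a(x)\gets p(x)$,\quad
   $I(x)\gets\{i\mid|a_i(x)|\le5r\}$
\Until{$\sigma_{I(x)}(x)>r$ for every center $x$ with $\nu(a(x))\le5r$}
\State $K\gets$ the union of the cells whose center $x$ has $\nu(a(x))\le r$
\State $L\gets$ the union of the cells whose center $x$ has $\nu(a(x))\le3r$
\State\Return $(K,L)$
\EndFunction
\end{algorithmic}
\caption{\textsc{Covering}}
\end{algo}

We call the iteration of \textsc{Covering} that uses $\Gr$ \emph{round $r$}.
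With stability in mind, we analyze the algorithm under the following weaker
assumption on its arithmetic.
\begin{quote}
$(*)$\quad In round $r$, the numbers $a_i(x)$ and the values used for
$\sigma_{I(x)}(x)$ differ from the true $p_i(x)$ and $\sigma_{I(x)}(x)$ by at
most $r/2$.
\end{quote}

\begin{proposition}\label{prop:cover}
Assume $(*)$.
\begin{enumerate}[(i)]
\item If \textsc{Covering} halts, its postcondition holds.
\item If the test in round $r$ fails, then $p$ is $6r$-singular at some center
 of $\Gr$.
\item The rounds up to and including round $r$ cost
 $(s+1)(nD/r)^{\Oh(n)}$ operations.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $r$ be the last round. If $y$ lies in a cell with center $x$, then
(G1), Lemma~\ref{lem:lip} and $(*)$ give
\begin{equation}\label{eq:close}
 |\nu(a(x))-\nu(p(y))|\le\|a(x)-p(y)\|_\infty\le r .
\end{equation}
Hence $S\subseteq S_0\subseteq K\subseteq S_{2r}\subseteq L\subseteq S_{4r}$.
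Now let $y\in S_{4r}$ and choose $x$ as in~(G2). By~\eqref{eq:close}, we have
$\nu(a(x))\le5r$, and $I(x)$ contains every $i$ with $|p_i(y)|\le4r$. The test
succeeded, so $\sigma_{I(x)}(x)>r/2$. Then $\sigma_{I(x)}(y)>0$ by~(G1) and
Lemma~\ref{lem:lip}. Thus $p$ is $4r$-regular, and Corollary~\ref{cor:image}
applies.

(ii) Suppose that the test fails at $x$. Since $\nu(a(x))\le5r$, the set $I(x)$
contains $1,\dots,q$. By $(*)$, we have $|p_i(x)|\le6r$ for $i\in I(x)$, and
$\sigma_{I(x)}(x)\le2r$.

(iii) At each center, the values and gradients of all the $p_i$ take
$\Oh(nDN)$ operations. The condition $\sigma_I(x)>r$ is true if
$I=\varnothing$ and false if $|I|>n$. Otherwise it says that
$MM^T-r^2\mathrm{Id}$ is positive definite, where $M$ has the rows
$\nabla p_i(x)$, $i\in I$. Gaussian elimination decides this in $\Oh(n^3)$
operations. We conclude with~(G3) and~\eqref{eq:N}.
\end{proof}

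\subsection{Homology of nested unions of cubes}

We use the following theorem of Kannan and Bachem~\cite{KB}. Given an integer
matrix $A$, one can compute its Smith normal form $UAV$, together with the
unimodular matrices $U$ and $V$, in a number of bit operations polynomial in
the bit size of $A$. The Smith form gives the rank and the torsion
coefficients of the cokernel of $A$. The columns of $V$ that correspond to the
zero columns of $UAV$ form a basis of the integer kernel of~$A$.

\begin{proposition}\label{prop:smith}
Given unions of cells $K\subseteq L$ of $\Gr$, one can compute the ranks and
torsion coefficients of all the groups $\im(H_k(K)\to H_k(L))$ with
$(nD/r)^{\Oh(n)}$ bit operations.
\end{proposition}

\begin{proof}
The sets $K$ and $L$ are subcomplexes of a cubical complex of dimension $n$
with $(nD/r)^{\Oh(n)}$ cells. We use cellular homology, for which the boundary
matrices are explicit and have entries $0,\pm1$. Fix $k\le n$. Compute a basis
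of the $k$-cycles of $K$, and write its $c$ elements, viewed as chains of $L$,
as the columns of a matrix $Z$. Let $\partial$ be the matrix of the boundary
map on the $(k+1)$-chains of $L$. The image we want is isomorphic to $\Z^c/R$,
where $R:=\{\xi\in\Z^c\mid Z\xi\in\im\partial\}$. The group $R$ is the
projection of the integer kernel of the block matrix $(Z\ \ \partial)$ onto
the first $c$ coordinates. So a second Smith form gives generators of $R$, and
a third gives the invariants of $\Z^c/R$.
\end{proof}

\subsection{Homology of basic semialgebraic sets}

Algorithm \textsc{Homology} runs \textsc{Covering} and applies
Proposition~\ref{prop:smith} to the result. By Propositions~\ref{prop:cover}
and~\ref{prop:smith}, if \textsc{Covering} halts in round $r$ or earlier, then
the output is correct and
\begin{equation}\label{eq:cost}
 \cost(F,G)\le(s+1)(nD/r)^{\Oh(n)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
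If round $r$ fails, then $\delta\le12\sqrt n\,r$ by
Propositions~\ref{prop:cover}(ii) and~\ref{prop:sing}(i). The set $\Sigma$ is
closed because $\Sn$ is compact, so $\delta>0$ and the loop ends. In the last
round, either $r=1$ or round $2r$ has failed. In both cases
\begin{equation}\label{eq:last}
 r\ge\frac{\delta}{24\sqrt n},
\end{equation}
and we conclude with~\eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By Proposition~\ref{prop:cover}(ii), (G3) and
Proposition~\ref{prop:sing}(ii), the probability that the loop continues
beyond round $r$ is at most
\[
 \sum_{e=n-1}^{n}(nD)^{\Oh(n)}r^{-e}\cdot N^{\Oh(n)}(6r)^{e+1}\le N^{Cn}r,
\]
for an absolute constant $C>0$. Given $0<\beta<1$, take for $r$ the largest
power of $\frac12$ with $N^{Cn}r\le\beta$. By~\eqref{eq:cost}, with
probability at least $1-\beta$,
\[
 \cost(F,G)\le N^{\Oh(n^2)}\beta^{-\Oh(n)} .
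\]
For~(ii), take $\beta=((s+n)D)^{-n}$ and note that $N\le((s+n)D)^{2n}$
by~\eqref{eq:N}. For~(iii), take $\beta=2^{-N}$ and use $n^2\le2N$.
\end{proof}

\begin{remark}
We chose the union bound for its simplicity. Combining
Theorem~\ref{thm:main}(i) instead with the tail estimate
$\Prob(\delta^{-1}\ge t)\le((s+n)D)^{\Oh(n)}/t$ from~\cite[\S5.3]{BCL} lowers
the exponent in~(ii) to $\Oh(n^2)$.
\end{remark}

\subsection{Finite precision}

We use the standard model of floating-point arithmetic~\cite[\S2.2]{Higham}.
Real inputs are read, and real operations are performed, with relative error
at most the unit roundoff $u$. Comparisons and computations on bits are exact.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
The proofs above used only $(*)$. Once the $a_i(x)$ are known, finding
$\nu(a(x))$ and $I(x)$ takes only comparisons and sign changes, and
Proposition~\ref{prop:smith} is a computation on bits. We show that $(*)$ can
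be achieved in round $r$ whenever $u\le(nDr^{-1}\log_2N)^{-C}$, for a large
absolute constant $C$. The claim then follows from~\eqref{eq:last}.

Recompute $p$ in each round, and evaluate all sums along balanced binary
trees. A sum of at most $N$ terms then incurs an error of at most
$\Oh(u\log N)$ times the sum of their absolute values~\cite[\S4.2]{Higham}.
The squared norms of $\psi$ and of a barycenter are sums of nonnegative terms.
So the coefficients $c_\alpha$ of $p_i$ are obtained with relative error
$\Oh((D+\log N)u)$, and the coordinates of a center $x$ with relative error
$\Oh(nu)$. Each term $c_\alpha x^\alpha$ thus has relative error
$\Oh(\gamma)$, where $\gamma:=(nD+\log_2N)u$. By~\eqref{eq:weyl}, the absolute
values of these terms add up to at most~$1$. Hence $p_i(x)$ is obtained with
absolute error $\Oh(\gamma)$, which is at most $r/2$ for large $C$.

In the same way, the partial derivatives of $p_i$ at $x$, which are bounded by
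$D$, are obtained with absolute error $\Oh(D\gamma)$. The cell tells us
exactly whether $x$ is on the equator, so projecting onto $T_x$ gives
$\nabla p_i(x)$ with error $(nD)^{\Oh(1)}\gamma$. Only sets $I$ with
$1\le|I|\le n$ require a computation of $\sigma_I(x)$. For large $C$, rounding
(by bisection) gives a matrix $\widetilde M$ with entries in $\frac r{4n}\Z$,
each within $\frac r{4n}$ of the corresponding entry of the matrix $M$ with
rows $\nabla p_i(x)$, $i\in I$. There are at most $n(n+1)\le4n^2$ entries, so
$\|\widetilde M-M\|\le r/2$. Therefore
$\min_{\|\lambda\|=1}\|\lambda^T\widetilde M\|$ is within $r/2$ of
$\sigma_I(x)$, and we use it in the test. It exceeds $r$ if and only if the
leading principal minors of $\widetilde M\widetilde M^T-r^2\mathrm{Id}$ are
positive. After scaling, this is an exact computation with integers, of cost
polynomial in $n$ and $\log(D/r)$. Thus $(*)$ holds, and so
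does~\eqref{eq:cost}.
\end{proof}

\end{document}
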